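\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Erg}{\mathcal E}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks

\begin{document}
\title[Coboundaries with prescribed dynamics]{Solutions to the Coboundary Equation with Prescribed Dynamics and Optimal Transfer Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a function $f$ on a standard probability space, one may look for an ergodic transformation $T$ and a function $g$ such that
\[
f=g-g\circ T .
\]
Adams and Rosenblatt showed that every real mean-zero $f\in L^p$ has a solution with $g\in L^{p-1}$. For each $f$ with values in a finite-dimensional space, we determine the possible isomorphism classes of $T$ and the optimal $L^q$ norm of $g$, $0<q<\infty$.
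\begin{itemize}
\item A mean-zero $f\in L^p$ has a solution with $g\in L^{p-1}$ and with $T$ conjugate to \emph{any} prescribed ergodic transformation, unless an explicit eigenvalue obstruction is present. For real bounded $f$ we obtain the sharp bound $\|g\|_\infty\le\|f\|_\infty$.
\item A solution with $g\in L^q$ exists in such a conjugacy class if and only if $f$ is distributed as a difference of two identically distributed $L^q$ random variables. The infimum of $\|g\|_q$ is the value of a linear program which does not depend on the class.
\item A measurable solution exists in the class if and only if, in addition to the eigenvalue condition, the positive and negative parts of every linear functional of $f$ have equal integrals.
\end{itemize}
Finally, we make the $L^q$ criterion explicit for several families of functions, and show that in general the asymptotic size of the tails of $f$ does not decide it.
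\end{abstract}
\maketitle

\section{Introduction}

We study the coboundary equation
\begin{equation}\label{cob}
f=g-g\circ T
\end{equation}
when $f$ is given, and both the transformation $T$ and the transfer function $g$ are unknown. Adams and Rosenblatt \cite{AR} proved that every real mean-zero $f\in L^p$ has a solution with $T$ ergodic and $g\in L^{p-1}$, and that this exponent is optimal for generic $f$. Two questions remain. Which transformations $T$ can occur? How small can $g$ be for a particular $f$?

Let $(X,\mathcal B,\mu)$ be isomorphic to $[0,1]$ with Lebesgue measure, and let $\Erg$ be the set of its ergodic invertible measure preserving transformations. Functions take values in a real normed space $V$ of finite dimension $d$. We write $L^p_0$ for the mean-zero functions in $L^p$ and $L^0$ for the measurable functions. The full group $[S]$ of $S\in\Erg$ consists of the invertible measure preserving maps which send almost every point into its own $S$-orbit. Put
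\[
\C(S)=\{\psi S\psi^{-1}:\psi\in[S]\}.
\]
Every $T\in\C(S)$ is isomorphic to $S$ and has the same orbits. Solving \eqref{cob} with $T=\psi S\psi^{-1}$ amounts to making the rearranged function $f\circ\psi$ a coboundary for $S$.

Say that $S$ is \emph{compatible} with $f$ if, whenever $\xi\in V^*$ and $e^{2\pi i\xi(f)}$ is a.e.\ constant, that constant is an eigenvalue of $S$. This is necessary for a solution with $T$ isomorphic to $S$. For real $f$ it is no restriction unless the values of $f$ lie in an arithmetic progression $c+h\Z$. In that case, with $f$ nonconstant and $h$ maximal, it says that $e^{2\pi ic/h}$ is an eigenvalue. Our first result is the following.

\begin{thm}[Existence with prescribed dynamics]\label{thm-p}
Let $1\le p\le\infty$, let $f\in L^p_0$, and let $S\in\Erg$ be compatible with $f$. Then \eqref{cob} has a solution with $T\in\C(S)$ and $g\in L^{p-1}$. If $p=\infty$ and $V=\R$, we can arrange that
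\begin{equation}\label{sharp}
\|g\|_\infty\le\tfrac12(\esssup f-\essinf f)\le\|f\|_\infty .
\end{equation}
If $p=\infty$, $V$ is arbitrary and $\epsilon>0$, we can arrange that $\|g\|_\infty\le(s_V+\epsilon)\|f\|_\infty$, where $s_V\le d$ is the Steinitz constant of $V$.
\end{thm}

Thus, for real $f$ not confined to a progression, $T$ may be a Bernoulli shift of any entropy, any irrational rotation, or any other ergodic system, up to isomorphism. The bound \eqref{sharp} is best possible.

To describe the best transfer function of an individual $f$, call a pair $(U,U')$ of $V$-valued random variables a \emph{weak solution} if $U$ and $U'$ have the same law and $U-U'$ has the law of $f$. Let $G$ be the closed subgroup of $V$ generated by the essential range of $f$, and set
\[
m_q(f)=\inf\{\|U\|_q:(U,U')\text{ is a weak solution, $U$ lies in one coset of }G\}.
\]
The coset condition is empty when $G=V$. For each coset, minimizing $\E|U|^q$ is a linear program in the joint law of $(U,U')$. It involves no dynamics and depends only on the law of $f$.

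\begin{thm}[Optimal transfer functions]\label{thm-q}
Let $f\in L^0$, let $S\in\Erg$ be compatible with $f$, and let $0<q<\infty$. Then
\[
\inf\{\|g\|_q: f=g-g\circ T\text{ for some }T\in\C(S)\}=m_q(f),
\]
and no $T\in\Erg$ gives a smaller value. Moreover, $m_q(f)<\infty$ if and only if $f$ has a weak solution with $U\in L^q$.
\end{thm}

In Section \ref{sec-exp} we decide when $m_q(f)$ is finite for symmetric functions, functions bounded on one side, and functions with power tails. We have no closed formula in general, and Proposition \ref{example} shows that the asymptotic size of the tails cannot supply one.

Call $f$ \emph{balanced} if $\int\xi(f)^+d\mu=\int\xi(f)^-d\mu$ for all $\xi\in V^*$, the value $\infty$ being allowed.

\begin{thm}[Measurable transfer functions]\label{thm-0}
For $f\in L^0$ and $S\in\Erg$ the following are equivalent:
\begin{itemize}
\item \eqref{cob} has a measurable solution with $T$ isomorphic to $S$;
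\item \eqref{cob} has a measurable solution with $T\in\C(S)$;
\item $f$ is balanced and $S$ is compatible with $f$.
\end{itemize}
Every balanced $f$ is compatible with some $S\in\Erg$.
\end{thm}

\section{Connections to Earlier Work}

\subsection{Bounded coboundaries}
Kwapie\'n \cite{Kw} stated that every real $f\in L^\infty_0$ is a bounded coboundary for some measure preserving map. Complete proofs are due to Adams and Rosenblatt \cite{AR0}, with $T$ ergodic, and to Ber, Borst and Sukochev \cite{BBS}. The bounds in \cite{AR,BBS} have the form $(1+\epsilon)\|f\|_\infty$. Ber, Borst, Borst and Sukochev \cite{BBBS} treated bounded vector-valued functions, with $T$ ergodic and the constant $s_V+\epsilon$. Theorem \ref{thm-p} removes the $\epsilon$ in the real case. In the vector case it gives the constant of \cite{BBBS} in every compatible class; we do not claim that this constant is optimal.

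\subsection{Unbounded coboundaries}
For real $f$ and unspecified $T\in\Erg$, the $L^{p-1}$ theorem and the criterion of balance are in \cite{AR}. The necessity of a zero mean goes back to Anosov \cite{An}. Kwapie\'n \cite{Kw} observed that a function bounded on one side forces a loss of one moment; Proposition \ref{explicit}(b) is the exact form of that observation.

\subsection{The isomorphism class}
A two-valued coboundary forces an eigenvalue \cite{Ha}. On the other hand, a function in $L^\infty_0$ which is not a finite step function is a coboundary for \emph{some} weakly mixing transformation \cite{AR0}. In the works cited above, $T$ is constructed from $f$ and cannot be prescribed.

\subsection{Solutions in law}
Whitmeyer \cite{Wh} constructs a weak solution for each mean-zero law on $\R$ by mixing circle rotations. Rubin and Sellke \cite{RS} met the condition of balance in the related problem of writing a random vector as a sum of two symmetric ones. Theorem \ref{real} below passes from weak solutions to genuine ones.

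\subsection{Tools}
We use Kac's formula and three other classical results. The first is Steinitz's lemma: vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $s_V$. The least such constant satisfies $s_V\le d$ \cite{GS}. The second is Hopf's lemma: if $S\in\Erg$, two countable partitions of $X$ whose corresponding sets have equal measures are matched by an element of $[S]$. The third is Alpern's tower theorem.

\begin{thm}[\cite{Al}; see also \cite{AP}]\label{alpern}
Let $S\in\Erg$. Let $n_\alpha\in\N$ and $a_\alpha>0$ be countable families with $\gcd(n_\alpha)=1$ and $\sum n_\alpha a_\alpha=1$. There are sets $B_\alpha$ of measure $a_\alpha$ such that the sets $S^iB_\alpha$, $0\le i<n_\alpha$, partition $X$.
\end{thm}

The successive small corrections in Section \ref{sec-exist} are in the spirit of Rudolph's two-step coding of flows \cite{Ru} and Slutsky's tilings \cite{Sl}. The extreme point argument in Lemma \ref{write} is a version of the purification of Dvoretzky, Wald and Wolfowitz \cite{DWW}.

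\section{Coboundary Existence Theorem}\label{sec-exist}

In this section we produce a measurable solution by moving finite blocks along the orbits of $S$, and then make it small by sorting the blocks. This proves the bounded case of Theorem \ref{thm-p}. Invariant null sets are discarded without comment.

\subsection{The Groups of a Function}
Let $\nu$ be the law of $f$ and $\Gamma$ its support. The case $f=0$ is trivial. In constructing solutions we may replace $V$ by the span of $\Gamma$, so we assume that $\Gamma$ spans $V$. Fix $c\in\Gamma$, and let $H\subset G$ be the closed subgroup generated by $\Gamma-\Gamma$. The closed subgroup of $V\times\Z$ generated by $\Gamma\times\{1\}$ is
\[
\Lambda=\{(u,n):u\in nc+H\}.
\]
Its projection to $V$ is dense in $G$.

\begin{lem}\label{nec}
If $f$ has a weak solution, then $f$ is balanced. If $f$ is a coboundary for $T$, then $T$ is compatible with $f$.
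\end{lem}
\begin{proof}
Real random variables $Y,Y'$ with the same law satisfy
\begin{equation}\label{cross}
\PP(Y'\le t<Y)=\PP(Y\le t<Y')\qquad(t\in\R).
\end{equation}
Integration in $t$ gives $\E(Y-Y')^+=\E(Y-Y')^-$. Apply this to $\xi(U)$ and $\xi(U')$. If \eqref{cob} holds and $e^{2\pi i\xi(f)}$ is constant, then $e^{-2\pi i\xi(g)}$ is an eigenfunction with that eigenvalue.
\end{proof}

\begin{lem}\label{theta}
Let $f$ be balanced. Then $0$ is interior to the convex hull of $\Gamma$, the group $V/H$ is compact, and some $S\in\Erg$ is compatible with $f$. For every compatible $S$ there is a measurable $\theta:X\to G/H$ with $\theta\circ S=\theta-c$.
\end{lem}
\begin{proof}
By balance, a functional of constant sign on $\Gamma$ vanishes on $\Gamma$, and hence is zero. This proves the first claim. It also shows that $H$ spans $V$, so $V/H$ is a torus. The characters of this torus are the functions $e^{2\pi i\xi}$ for which $e^{2\pi i\xi(f)}$ is a.e.\ constant. The product of a Bernoulli shift with the rotation by $c$ on $G/H$ is therefore compatible, and it is ergodic.

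If $S$ is compatible, choose unimodular eigenfunctions corresponding to a basis of the character group. They combine to give $\theta:X\to V/H$ with $\theta\circ S=\theta-c$. The class of $\theta$ modulo $G$ is invariant, hence constant, and we subtract a constant.
\end{proof}

\subsection{Words and Bridges}
Let $B\subset X$ have positive measure, with return time $\ell$ and induced map $S_B$. The \emph{word} based at $y\in B$ is the orbit interval $y,Sy,\dots,S^{\ell(y)-1}y$. It has \emph{length} $\ell(y)$ and \emph{sum}
\[
F(y)=\sum_{0\le i<\ell(y)}f(S^iy).
\]
Let $\Lambda_F$ be the closed subgroup of $V\times\Z$ generated by the essential range of $(F,\ell)$.

\begin{lem}\label{semi}
Let $V'$ be a finite-dimensional normed space and $\Sigma\subset V'\times\N$. Suppose that $(0,1)$ is interior to the convex cone generated by $\Sigma$, and let $\Lambda_\Sigma$ be the closed group generated by $\Sigma$. Given $\delta>0$, there are $\kappa>0$, $L\in\N$ and a finite $\Sigma_0\subset\Sigma$ with the following property. If $(u,m)\in\Lambda_\Sigma$, $m\ge L$ and $|u|\le3\kappa m$, then some sum of elements of $\Sigma_0$, with repetitions allowed, equals $(u',m)$ with $|u'-u|<\delta$.
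\end{lem}
\begin{proof}
Choose $\kappa>0$ and $z_1,\dots,z_s\in\Sigma$ whose cone contains all $(u,1)$ with $|u|\le4\kappa$. The set
\[
K=\Lambda_\Sigma\cap\Big\{\sum_{i\le s}a_iz_i:0\le a_i\le1\Big\}
\]
is compact. Hence the list extends to $z_1,\dots,z_j\in\Sigma$ so that, for some integer $M$, every point of $K$ has the form $(e,0)+\sum_{i\le j}k_iz_i$ with $|e|<\delta$ and integers $|k_i|\le M$.

If $m$ is large and $|u|\le3\kappa m$, then $(u,m)-M\sum_{i\le j}z_i=\sum_{i\le s}a_iz_i$ with $a_i\ge0$. The point $\sum(a_i-\lfloor a_i\rfloor)z_i$ lies in $K$. Setting $a_i=0$ for $i>s$, we obtain
\[
(u,m)=(e,0)+\sum_{i\le j}(M+\lfloor a_i\rfloor+k_i)z_i ,
\]
and these coefficients are nonnegative.
\end{proof}

\begin{lem}[Bridges]\label{bridge}
Suppose $F$ is integrable and $\int_BF\,d\mu=0$. Given $0<\delta<1$, there are $\kappa>0$, $L\in\N$ and finitely many disjoint subsets of $B$ of positive measure, called \emph{types}, with the following property. Let $(u,m)\in\Lambda_F$, $m\ge L$ and $|u|\le\kappa m$. Then any collection containing at least $m$ words of each type has a subcollection of total length $m$ whose total sum is at distance less than $\delta$ from $u$.
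\end{lem}
\begin{proof}
Let $\Sigma$ be the essential range of $(F,\ell)$, and $V'$ the span of the essential range of $F$. Kac's formula gives $\int_B(F,\ell)\,d\mu=(0,1)$. Thus $\Sigma$ spans $V'\times\R$. A functional which is nonnegative on $\Sigma$ and nonpositive at $(0,1)$ must vanish on $\Sigma$, so $(0,1)$ is interior to the cone of $\Sigma$. Apply Lemma \ref{semi} with $\delta/2$.

The nonempty slices $\{u:(u,m)\in\Lambda_F\}$ are cosets of one subgroup which spans $V'$. So there is $R$ such that each point of $V'$ is within $R$ of each nonempty slice. Increase $L$ so that the slice at $L$ is nonempty and $\kappa L\ge R+1$. For $(z,n)\in\Sigma_0$ define the type $\{\ell=n,\ |F-z|<\gamma\}$, where $\gamma\le\delta/(4L)$ is small enough to make the types disjoint. The conclusion then holds for $L\le m\le2L$, even under the weaker assumption $|u|\le3\kappa m$.

For $m>2L$ we use induction. Take the point of the segment $[0,u]$ with norm $\min(|u|,2\kappa L)$, and choose $u'$ within $R$ of it with $(u',L)\in\Lambda_F$. Since $|u'|\le3\kappa L$, we can select words of total length $L$ whose total sum $s$ is within $\delta$ of $u'$. Then $(u-s,m-L)\in\Lambda_F$ and
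\[
|u-s|\le\max(|u|-2\kappa L,0)+\kappa L\le\kappa(m-L).
\]
At least $m-L$ words of each type remain, so the induction hypothesis applies.
\end{proof}

\subsection{Moving Words}
Consider a measurable family of disjoint finite orbit intervals, each a union of words. In each interval, permute the words while keeping every word intact. Let $\psi(x)$ be the old position of the entry now at $x$. Then $\psi\in[S]$, the function $f$ is replaced by $f\circ\psi$, and the words are now based on $\psi^{-1}B$. Our permutations will be subject to measurable conditions, and taking the first admissible one in each interval makes $\psi$ measurable.

Since words stay intact,
\begin{equation}\label{intact}
\psi^{-1}(Sx)=S\psi^{-1}(x)\qquad\text{whenever }Sx\notin B .
\end{equation}
This persists under repeated moves. It says that $T=\psi S\psi^{-1}$ belongs to
\[
\C(S,B)=\{T\in\C(S):T=S\text{ off }S^{-1}B\}.
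\]
Every such $T$ has the same words over $B$ as $S$. If $f\circ\psi=h-h\circ S$, then $T$ and $g=h\circ\psi^{-1}$ solve \eqref{cob}.

\begin{prop}\label{move}
Suppose that $F$ is integrable, that $\int_BF\,d\mu=0$, and that some measurable $\tau:B\to V$ satisfies $(\tau-\tau\circ S_B,\ell)\in\Lambda_F$ a.e. Then $f$ is a coboundary for some $T\in\C(S,B)$.
\end{prop}
\begin{proof}
Choose $R$ so that $P_0=\{y\in B:|\tau(y)|\le R\}$ has positive measure. Summing the hypothesis along an orbit gives
\begin{equation}\label{cong}
(\tau(y)-\tau(S^jy),j)\in\Lambda_F\qquad\text{if }y,S^jy\in P_0 .
\end{equation}
The set $P_0$ and the function $\tau$ stay in place when words are moved.

Put $\delta_n=2^{-n-3}$. Lemma \ref{bridge}, applied with $\delta_n$, gives $\kappa_n$, $L_n$ and a family of types. We may assume that $\kappa_nL_n\ge4R+2$. Let $\beta_n$ be the least measure of one of these types, and put $\eta_n=\beta_n\delta_n/4$.

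At stage $n\ge1$ we will have $\psi_n\in[S]$, obtained by moving words, and a measurable division of the orbits into finite intervals. These intervals are alternately called \emph{segments} and \emph{gaps}. Each is a nonempty union of words in their current positions, and the following hold.
\begin{enumerate}
\item[(a)] The set $P_n$ of first points of segments is contained in $P_0$.
\item[(b)] The gaps have total measure at most $\eta_n$.
\item[(c)] If $f\circ\psi_n$ has sum $s$ on a segment, and the next gap has length $m$, then $m\ge L_n$ and $|s|\le\kappa_nm/2$.
\end{enumerate}
On the segment starting at $y$ define
\[
h_n(S^iy)=\tau(y)-\sum_{0\le j<i}f(\psi_nS^jy).
\]

\emph{Cutting.} Suppose that stage $n$ is given. Take a small $\gamma>0$ and a large $M$. Choose a subset of $P_n$ of positive measure whose return times are all at least $M$, and call its return intervals \emph{columns}. Consider the following finitely many integrable functions $\phi$: the mean-zero function $(F1_B)\circ\psi_n$, and the indicators of $P_n$, of the union of the gaps, and of $\psi_n^{-1}B'$ for each stage $n$ type $B'$. A column $C$ is \emph{regular} if
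\begin{equation}\label{reg}
\Big|\sum_{x\in I}\phi(x)-|I|\int\phi\,d\mu\Big|\le2\gamma|C|
\end{equation}
for all these $\phi$ and all intervals $I\subset C$.

For fixed $\gamma$, the measure of the irregular columns tends to zero as $M\to\infty$. Indeed, consider the points $z$ for which the left side of \eqref{reg} is at most $\gamma\max(|I|,M)$ for all $\phi$ and all intervals $I$ beginning at $z$ or ending at $S^{-1}z$. Their measure tends to one by the ergodic theorem for $S$ and $S^{-1}$, and a column containing such a point is regular.

In a regular column, every interval longer than $2\gamma|C|/\mu(P_n)$ meets $P_n$. So, for $\gamma$ small and $M$ large, we can cut each regular column at points of $P_n$ into consecutive intervals $I_1,I_2,I_3$ with
\[
\delta_n|C|\le|I_2|\le2\delta_n|C|,\qquad \tfrac14\eta_{n+1}|C|\le|I_3|\le\tfrac12\eta_{n+1}|C| .
\]
The new segments are the intervals $I_1\cup I_2$, and the new gaps are the intervals between them. The sum on a new segment has norm at most $2\gamma|C|$. Hence (a)--(c) hold for $n+1$ if we take first $\gamma$ small and then $M$ large. They remain true when words are moved within the new segments. Stage $1$ is obtained by this cutting alone, using $P_0$, the functions $F1_B$ and $1_{P_0}$, and $\psi_1=\mathrm{id}$.

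\emph{Filling.} We may assume $2\gamma\le\eta_n$. By \eqref{reg}, the old gaps in $I_1$ have total length at most $2\eta_n|C|$, while $I_2$ contains at least $2\eta_n|C|$ words of each type. We refill these gaps from left to right with words taken from $I_2$. A gap of length $m$ uses at most $m$ words, so the supply required by Lemma \ref{bridge} is always present.

Keep a running value, which starts as $\tau$ at the first point of $C$ and decreases by the sum of each word passed. We arrange that, at the first point $y$ of each old segment in $I_1$, the running value $t$ satisfies
\begin{equation}\label{track}
|t-\tau(y)|<\delta_n,\qquad(t-\tau(y),0)\in\Lambda_F .
\end{equation}
Suppose this holds at $y$. Let the segment have length $j$ and sum $s$, and let the next gap have length $m$. Put $y'=S^{j+m}y$ and $u=t-s-\tau(y')$. By \eqref{cong},
\[
(u,m)=(t-\tau(y),0)+(\tau(y)-\tau(y'),j+m)-(s,j)\in\Lambda_F .
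\]
By (c), $|u|\le|s|+2R+1\le\kappa_nm$. Lemma \ref{bridge} gives unused words of $I_2$ with total length $m$ and total sum $u'$, where $|u-u'|<\delta_n$. Put them in the gap. The running value at $y'$ is then $\tau(y')+u-u'$, so \eqref{track} holds at $y'$.

When all gaps in $I_1$ are filled, place the displaced words and the unused words of $I_2$ into $I_2$, in any order. This defines $\psi_{n+1}$.

\emph{The limit.} On the old segments inside the intervals $I_1$ we have $\psi_{n+1}=\psi_n$ and $|h_{n+1}-h_n|<\delta_n$. The rest of $X$ has measure at most $\eta_n+2\delta_n+\eta_{n+1}$, which is summable. By the Borel--Cantelli lemma, $\psi_n$ and $\psi_n^{-1}$ are eventually constant at almost every point, so they define $\psi\in[S]$ satisfying \eqref{intact}. Likewise $h_n$ converges a.e.\ to some $h$. For almost every $x$ and all large $n$, the points $x$ and $Sx$ lie in the same segment, and so $f(\psi_nx)=h_n(x)-h_n(Sx)$. Therefore $f\circ\psi=h-h\circ S$.
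\end{proof}

\subsection{Sorting and the Bounded Case}

\begin{lem}\label{sort}
Suppose that $f$ is a coboundary for $S\in\Erg$.
\begin{enumerate}
\item[(a)] If the word sums over $B$ satisfy $|F|\le K$, where $K>0$, then for each $\epsilon>0$ there is a solution with $T\in\C(S,B)$ and $|g|\le s_VK+\epsilon$ on $B$.
\item[(b)] If $V=\R$ and $-b\le f\le a$ with $a,b>0$, there is a solution with $T\in\C(S)$ and $|g|\le(a+b)/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $f=h-h\circ S$. For any $r>0$, we can add a constant to $h$ so that $A=\{y\in B:|h(y)|\le r\}$ has positive measure. Permute the words within each return interval of $A$. Keep $h$ on $A$, and redefine it along the interval by subtracting the rearranged values of $f$. The total sum on each interval is unchanged, so we again have a solution.

For (a), take $r=\min(\epsilon/3,K/2)$. The total sum $s$ on an interval has norm at most $2r\le K$. Apply Steinitz's lemma to the word sums together with $-s$, and then delete $-s$ from the list. The partial sums have norm at most $s_VK+2r$. Hence $|h|\le s_VK+3r$ at the base of every word.

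For (b), take $B=X$ and $r=(a+b)/2$. On each interval we must pass from one point of $J=[-r,r]$ to another by subtracting a given list of numbers. Suppose the current value is $t\in J$, and the unused numbers include $v>0$ and $w<0$. Since $v-w\le2r$, one of $t-v$ and $t-w$ lies in $J$, and we take that step. Once the unused numbers are all nonnegative or all nonpositive, the rest of the path is monotone and ends in $J$. So the whole path stays in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p} for $p=\infty$]
Apply Proposition \ref{move} with $B=X$, so that $\Lambda_F=\Lambda$, and with $\tau$ a measurable lift of the map $\theta$ of Lemma \ref{theta}. This gives a measurable solution for some $T_1\in\C(S)$. Now apply Lemma \ref{sort} to $T_1$, noting that $\C(T_1)=\C(S)$.
\end{proof}

To see that \eqref{sharp} is optimal, let $f$ take only the values $a$ and $-b$, with $a/b$ irrational. For any solution, the law of $g$ modulo $a+b$ is invariant under an irrational rotation. It is therefore uniform, and $\|g\|_\infty\ge(a+b)/2$. Letting $b/a\to1$ shows that the constant $1$ in front of $\|f\|_\infty$ is also optimal.

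\section{Realization of Weak Solutions}

The remaining parts of our main theorems follow from the next result. After a small smoothing, a weak solution can be copied with uniformly small error in any compatible class.

\begin{thm}\label{real}
Let $(U,U')$ be a weak solution with $U$ in one coset of $G$. Let $N$ be an independent random element of $G$ whose law is equivalent to Haar measure. Let $S\in\Erg$ be compatible with $f$, and let $\epsilon>0$. Then \eqref{cob} has a solution with $T\in\C(S)$ such that the laws of $g$ and $U+N$ can be coupled at distance at most $\epsilon$ almost surely.
\end{thm}

After a translation we may assume $U\in G$. By Lemma \ref{nec}, $f$ is balanced. The identity component $G_0$ of $G$ is a linear subspace and is open in $G$. Choose $r>0$ such that $(3d+3)r\le\epsilon$ and every element of $G$ of norm at most $3r$ lies in $G_0$. Put
\[
W=\{t\in G:|t|<r\},\qquad\Lambda_0=\Lambda\cap(G_0\times\Z).
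\]

\subsection{Excursions}
A \emph{path} is a finite sequence $(t_0,v_0,\dots,v_{\ell-1})$ with $t_0\in G$, $v_i\in\Gamma$ and $\ell\ge1$. We write $t_{i+1}=t_i-v_i$.

\begin{lem}\label{exc}
There is a finite measure $\rho$ on paths such that:
\begin{enumerate}
\item[(a)] $t_0,t_\ell\in W$ a.e., and $\int(t_0-t_\ell)\,d\rho=0$;
\item[(b)] $\int\sum_{i<\ell}\Phi(t_i,v_i)\,d\rho=\E\,\Phi(U+N,U-U')$ for all measurable $\Phi\ge0$;
\item[(c)] the support $\Sigma$ of the law of $(t_0-t_\ell,\ell)$ generates a dense subgroup of $\Lambda_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with an approximation. The rotation by $c$ on the compact group $V/H$ is recurrent, so $\Lambda$ contains points $(u',m')$ with $|u'|$ arbitrarily small and $m'$ arbitrarily large. Lemma \ref{semi} applies to $\Gamma\times\{1\}$ by Lemma \ref{theta}. This gives the following.
\begin{itemize}
\item[($*$)] For $(u,m)\in\Lambda$ and $\delta>0$, there is $(u',m')\in\Lambda$ with $|u'|<\delta$ such that $u'$ is within $\delta$ of a sum of $m'$ elements of $\Gamma$, and $u+u'$ is within $\delta$ of a sum of $m+m'$ elements of $\Gamma$.
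\end{itemize}

Let $\omega$ be Haar measure on $G$. The law of $(t,v)=(U+N,U-U')$ is equivalent to $\omega\otimes\nu$, and $t-v$ has the same law as $t$. We may choose the conditional law of $v$ given $t$ to be equivalent to $\nu$ for every $t$. Form the two-sided stationary Markov chain which draws $v_n$ from this conditional law given $t_n$, and moves to $t_{n+1}=t_n-v_n$. Given $t_0$, the law of $(v_0,\dots,v_{m-1})$ is equivalent to $\nu^{\otimes m}$.

By ($*$) and the density of the projection of $\Lambda$ in $G$, the chain reaches $W$ with positive probability from every starting point. Let $A$ be the event that $t_n\notin W$ for all $n\ge0$, and put $a(t)=\PP(A\mid t_0=t)<1$. By stationarity, $A$ is shift invariant up to a null set. Thus $a(t_n)=\PP(A\mid t_0,\dots,t_n)\to1_A$ in $L^1$. The quantity $\E|a(t_n)-1_A|$ does not depend on $n$, so $a(t_0)=1_A$ a.s. Hence $\PP(A)=0$. By Poincar\'e recurrence, the chain visits $W$ infinitely often in both directions of time.

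Let $\rho$ be the unnormalized law, on the event $t_0\in W$, of the path up to its first return to $W$. The first return map preserves measure, which gives (a). Kac's formula gives (b).

Let $\Lambda'$ be the closed group generated by $\Sigma$. By the choice of $r$, $\Lambda'\subset\Lambda_0$. Suppose that $v_0^*,\dots,v_{m-1}^*\in\Gamma$ have sum $s$ with $|s|<2r$. Then $s\in G_0$, and so $\pm s/2\in W$. With positive probability, $t_0$ is close to $s/2$, each $v_i$ is close to $v_i^*$, and $t_0,t_m\in W$. On this event $(\sum_{i<m}v_i,m)$ is almost surely a sum of elements of $\Sigma$. Hence $(s,m)\in\Lambda'$.

Taking differences in ($*$) and letting $\delta\to0$, we see that $\Lambda'$ contains every $(u,m)\in\Lambda$ with $|u|<r$. These elements generate $\Lambda_0$. Indeed, the projection of $\Lambda_0$ is dense in the vector space $G_0$, so each point of $\Lambda_0$ is joined to $(0,0)$ by a chain in $\Lambda_0$ whose consecutive first coordinates differ by less than $r$. This proves (c).
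\end{proof}

\subsection{Turning Excursions into Words}

\begin{lem}\label{write}
There are $\psi_0\in[S]$ and $B\subset X$ such that the words of $f\circ\psi_0$ over $B$ satisfy $|F|\le3r$ and the hypotheses of Proposition \ref{move}. Moreover, $\mu|_B$ can be coupled with $\rho$ so that a word and its coupled path have the same length, and their corresponding partial sums differ by at most $r$.
\end{lem}
\begin{proof}
Write $\rho=\sum_{j\ge1}2^{-j}\rho$, and cut the $j$th summand into countably many nonzero pieces $\rho_\alpha$ as follows. On $\rho_\alpha$ the length is a constant $\ell_\alpha$, and each $v_i$ lies in a Borel set $D_{\alpha,i}$ of diameter at most $2^{-j}r/\ell_\alpha$. Let $a_\alpha$ be the mass of $\rho_\alpha$, and $\nu_{\alpha,i}$ the image of $\rho_\alpha$ under $v_i$. Lemma \ref{exc}(b) gives $\sum_{\alpha,i}\nu_{\alpha,i}=\nu$ and $\sum\ell_\alpha a_\alpha=1$.

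We claim that $X$ has a partition into sets $X_{\alpha,i}\subset f^{-1}D_{\alpha,i}$ with
\begin{equation}\label{pur}
\mu(X_{\alpha,i})=a_\alpha,\qquad\int_{X_{\alpha,i}}f\,d\mu=\int v\,d\nu_{\alpha,i}.
\end{equation}
Consider the families of functions $w_{\alpha,i}\ge0$, vanishing off $f^{-1}D_{\alpha,i}$, such that $\sum w_{\alpha,i}\le1$ and
\[
\int w_{\alpha,i}\,d\mu=a_\alpha,\qquad\int w_{\alpha,i}f\,d\mu=\int v\,d\nu_{\alpha,i}.
\]
They form a convex set, compact in the product of the weak-star topologies of $L^\infty$. It contains the family $(d\nu_{\alpha,i}/d\nu)\circ f$, so it has an extreme point. Counting mass shows that $\sum w_{\alpha,i}=1$. At an extreme point, two of the functions cannot both exceed some $\gamma>0$ on a set of positive measure. Otherwise we could transfer between them, in either direction, a small nonzero bounded function supported on that set and orthogonal to $1$ and to the coordinates of $f$. So the $w_{\alpha,i}$ are indicators, which proves the claim.

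Next we build matching towers for $S$. The subgroup $G_0+H$ is open in $G$, and $G/H$ is compact. Hence $G/(G_0+H)$ is finite, and it is generated by $c$. Let $k$ be its order. The projection of $\Lambda_0$ to $\Z$ is $k\Z$, so $\gcd(\ell_\alpha)=k$ by Lemma \ref{exc}(c). With $\theta$ as in Lemma \ref{theta}, put
\[
X_0=\{x:\theta(x)\in(G_0+H)/H\}.
\]
The sets $X_0,SX_0,\dots,S^{k-1}X_0$ partition $X$, and $S^k$ is ergodic on $X_0$. Apply Theorem \ref{alpern} to this map with the heights $\ell_\alpha/k$. We obtain sets $B_\alpha\subset X_0$ of measure $a_\alpha$ such that the sets $S^iB_\alpha$, $0\le i<\ell_\alpha$, partition $X$. The return time to $B=\bigcup B_\alpha$ equals $\ell_\alpha$ on $B_\alpha$. Choose $\psi_0\in[S]$ mapping each $S^iB_\alpha$ onto $X_{\alpha,i}$.

Couple $\mu|_{B_\alpha}$ with $\rho_\alpha$ arbitrarily. If $\rho_\alpha$ comes from the $j$th summand, corresponding partial sums differ by at most $2^{-j}r$. Thus $|F|\le3r$, so $F\in G_0$ and $\Lambda_F\subset\Lambda_0$. Since $j$ can be arbitrarily large, the essential range of $(F,\ell)$ contains $\Sigma$. Hence $\Lambda_F=\Lambda_0$. By \eqref{pur},
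\[
\int_BF\,d\mu=\sum_\alpha\int(t_0-t_\ell)\,d\rho_\alpha=0 .
\]
Finally, on $X_0$ the map $\theta$ has a measurable lift $\tau$ with values in $G_0$. On $B$ we have $\tau-\tau\circ S_B\in G_0\cap(\ell c+H)$, that is, $(\tau-\tau\circ S_B,\ell)\in\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Apply Proposition \ref{move} and then Lemma \ref{sort}(a) to $f\circ\psi_0$. We obtain $T_1\in\C(S,B)$ and $h$ with $f\circ\psi_0=h-h\circ T_1$ and $|h|\le(3d+1)r$ on $B$. Since $T_1=S$ inside words,
\[
h(S^iy)=h(y)-\sum_{0\le j<i}f(\psi_0S^jy)\qquad(y\in B,\ 0\le i<\ell(y)).
\]
For the path coupled with $y$ we have $t_i=t_0-\sum_{j<i}v_j$ and $|t_0|<r$. Therefore $|h(S^iy)-t_i|\le(3d+3)r\le\epsilon$. Summing over $i<\ell$ and using Lemma \ref{exc}(b) gives the required coupling of the laws of $h$ and $U+N$. Take $T=\psi_0T_1\psi_0^{-1}$ and $g=h\circ\psi_0^{-1}$.
\end{proof}

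\subsection{Proofs of the Main Results}
We need two observations about weak solutions.

First, any weak solution can be moved into $G$. Project it linearly onto the span of $\Gamma$, which we again call $V$. Since $V/G$ is compact, there is a bounded measurable $b:V\to V$, constant on cosets of $G$, with $t-b(t)\in G$. As $U-U'\in G$, we have $b(U)=b(U')$. So $(U-b(U),U'-b(U'))$ is a weak solution in $G$. This operation preserves membership in $L^q$.

Second, by Lemma \ref{theta} and the bounded case of Theorem \ref{thm-p}, every mean-zero law supported in $\{|v|\le R\}$ has a weak solution with $|U|\le(d+1)R$. Weak solutions can be mixed. So if $\nu=\sum_j\nu_j$, where $\nu_j$ is a positive mean-zero measure supported in $\{|v|\le R_j\}$, then $f$ has a weak solution with
\begin{equation}\label{mix}
\E|U|^q\le(d+1)^q\sum_jR_j^q\,\nu_j(V)\qquad(0<q<\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-q}]
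If \eqref{cob} holds with $T\in\Erg$, then $g$ is constant modulo $G$. So $(g,g\circ T)$ is admissible in the definition of $m_q(f)$, and $\|g\|_q\ge m_q(f)$. For the reverse inequality, apply Theorem \ref{real} with $\epsilon$ and $\E|N|^q$ arbitrarily small. The last assertion follows from the first observation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-0}]
By Lemmas \ref{nec} and \ref{theta}, Theorem \ref{real} and the two observations, it is enough to write a balanced law $\nu$ as a countable sum of mean-zero measures of bounded support. We find one such measure $\nu'\le\nu$ of mass $1/2$. The remainder is again balanced, so we can normalize it and repeat, working each time in the span of its support.

Consider the convex set of vectors $\int w(v)\,(v,1)\,d\nu\in V\times\R$, where $0\le w\le1$ has bounded support. Suppose it does not contain $(0,1/2)$. By separation and monotone convergence, there is a nonzero $(\xi,s)\in V^*\times\R$ with
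\[
\int(\xi(v)+s)^+d\nu\le s/2 .
\]
Then $s\ge0$ and $\xi^+$ is integrable. By balance, $\xi$ is integrable with mean zero, so the left side is at least $s$. Hence $s=0$, and then $\xi=0$ a.e. This contradicts the fact that $\Gamma$ spans $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p} for $p<\infty$]
The case $p=1$ is contained in Theorem \ref{thm-0}, so let $p>1$. By Lemma \ref{theta}, there are finitely many disjoint bounded sets of positive $\nu$-measure whose barycenters have $0$ in the interior of their convex hull. Consequently there are $R_0$ and $C$ such that every $u\in V$ equals $\int w(v)v\,d\nu$ for some $w$ supported in $\{|v|\le R_0\}$ with $0\le w\le C|u|$.

Let $A_j=\{2^{j-1}<|v|\le2^j\}$, and choose such a function $w_j$ for $u=-\int_{A_j}v\,d\nu$. Then $w_j\le C2^j\nu(A_j)$. Take $j_0\ge0$ so large that $2^{j_0}\ge R_0$ and $\sum_{j>j_0}w_j\le1$. Put $\nu_j=(1_{A_j}+w_j)\nu$ for $j>j_0$, and let $\nu_{j_0}$ be the rest of $\nu$. Each $\nu_j$ is a positive mean-zero measure supported in $\{|v|\le2^j\}$, and
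\[
\sum_{j>j_0}2^{j(p-1)}\nu_j(V)\le(1+C)\sum_{j>j_0}2^{jp}\nu(A_j)<\infty .
\]
By \eqref{mix} there is a weak solution in $L^{p-1}$. Now apply Theorem \ref{thm-q}.
\end{proof}

\section{Existence and Non-existence of $L^q$ Transfer Functions}\label{sec-exp}

In this section $V=\R$. By Theorem \ref{thm-q}, if $m_q(f)<\infty$ then every compatible class contains a solution with $g\in L^q$. If $m_q(f)=\infty$, no $T\in\Erg$ has one. For a weak solution we write $Z=U-U'$.

\subsection{Explicit Criteria}

\begin{prop}\label{explicit}
Let $0<q<\infty$.
\begin{enumerate}
\item[(a)] If $f$ has a symmetric law, then $m_q(f)<\infty$ if and only if $f\in L^q$. If also $G=\R$ and $q\ge1$, then $m_q(f)=\|f\|_q/2$.
\item[(b)] If $f\in L^1_0$ is bounded below, then $m_q(f)<\infty$ if and only if $f\in L^{q+1}$.
\item[(c)] Let $f\in L^1_0$ and $1<\alpha\le\beta<\infty$. Suppose that $\mu(f>t)\asymp t^{-\alpha}$ and $\mu(f<-t)\asymp t^{-\beta}$ as $t\to\infty$. Then $m_q(f)<\infty$ if and only if
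\[
q<q_*=\frac{\beta(\alpha-1)}{\beta-1}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
For (a), use the weak solution $(f/2,-f/2)$ and the inequality $|Z|\le|U|+|U'|$.

In (b), sufficiency follows from Theorem \ref{thm-p}. Conversely, suppose $f\ge-b$. Multiply \eqref{cross} by $|t|^q$ and integrate. The integral of $|t|^q$ over an interval of length $z$ is at least $2^{-q}z^{q+1}/(q+1)$, so
\[
\frac{2^{-q}}{q+1}\,\E(Z^+)^{q+1}\le b\,\E(|U|+b)^q .
\]

For (c), integrating \eqref{cross} over $|t|>R$ gives
\[
\E(Z-2R)^+\le\E\big[Z^-;\ \max(|U|,|U'|)>R\big].
\]
For large $R$ the left side is at least a constant times $R^{1-\alpha}$. The right side is at most a constant times $\PP(|U|>R)^{1-1/\beta}$. Hence $\PP(|U|>R)\gtrsim R^{-q_*}$, and $U\notin L^{q_*}$.

Conversely, for large $j$ choose decreasing sets $D_j$ and numbers $b_j>0$ with $\{f<-b_j\}\subset D_j\subset\{f\le-b_j\}$, such that $f$ has integral zero on $E_j=\{f>2^j\}\cup D_j$. Then $b_j^{1-\beta}\asymp2^{j(1-\alpha)}$. It follows that $|f|\lesssim2^j$ off $E_j$, and that $\mu(E_j)\lesssim2^{-j\alpha}+b_j^{-\beta}\lesssim2^{-jq_*}$. Apply \eqref{mix} to the sets $E_{j-1}\setminus E_j$ and the complement of the first $E_j$. This gives a weak solution in $L^q$ for $q<q_*$.
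\end{proof}

\subsection{Tails Do Not Decide}
The criterion of Theorem \ref{thm-q} is sensitive to arithmetic relations among the large values of $f$.

\begin{prop}\label{example}
For each $1\le q<\infty$ there are $f_1,f_2\in L^q_0$ with $m_q(f_1)<\infty=m_q(f_2)$, whose positive parts have the same law and whose negative tails are asymptotically equivalent. Precisely, for every $\epsilon>0$ and all large $t$,
\[
\mu(f_i<-(1+\epsilon)t)\le(1+\epsilon)\,\mu(f_{i'}<-t)\qquad(i,i'\in\{1,2\}).
\]
\end{prop}
\begin{proof}
Let $N_0=1$, and choose integers $N_j\ge8N_{j-1}$ divisible by $N_{j-1}$. Put $K_j=j^3N_{j-1}$ and $p_j=j^{-2}N_j^{-q}$. We take $N_j$ to grow so fast that $K_j^{q+1}\le N_j^q$, $K_j/N_j\to0$ and $\sum(K_j+2)p_j\le1$. Let $f_1$ and $f_2$ have the laws
\begin{gather*}
\sum_{j\ge1}p_j\big(\delta_{N_j}+\delta_{-(N_j-K_j)}+K_j\delta_{-1}\big),\\
\sum_{j\ge1}p_j\big(\delta_{N_j}+(1-K_j/N_j)\,\delta_{-N_j}+K_j\delta_{-1}\big),
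\end{gather*}
with the remaining mass placed at $0$. Both functions are in $L^q_0$, and the assertions about their tails are immediate.

For $f_1$, let $(U,U')$ traverse each step of the cycle
\[
0\to1\to\dots\to K_j\to N_j\to0
\]
with probability $p_j$, and otherwise let $U=U'=0$. This is a weak solution with $\E|U|^q\le\sum p_j(K_j^{q+1}+N_j^q)<\infty$.

Now take any weak solution for $f_2$, and put $Z_j=Z1_{\{|Z|<N_j\}}$. Then $Z-Z_j\in N_j\Z$, $|Z_j|\le N_{j-1}$, and $|\E Z_j|\ge K_jp_j$. Let $\Phi$ be a $1$-Lipschitz function of period $N_j$ with $\Phi(t)=t$ for $|t|\le N_j/4$. Then
\[
0=\E[\Phi(U)-\Phi(U')]=\E[\Phi(U)-\Phi(U-Z_j)].
\]
The last integrand equals $Z_j$ when $|U|\le N_j/8$, and always differs from $Z_j$ by at most $2N_{j-1}$. Hence $K_jp_j\le2N_{j-1}\PP(|U|>N_j/8)$. This gives $\E|U|^q\ge8^{-q}j/2$ for every $j$, so $U\notin L^q$.
\end{proof}

\end{document}
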